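\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{algo}{Heap sorting algorithm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dr}{\mathbf{R}}
\newcommand{\defeq}{:=}

\begin{document}

\title{Counting Hammersley's trees with a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant, Gerin, Gou\'er\'e and Singh proved that the expected number of heaps needed to store a random sequence of length $n$ is equivalent to $c\log n$, with $1<c<\infty$. We give a short elementary proof. We cut the labels into geometric bands and let each band find its parents in the band just below. The number of heaps started in a band is then the maximum of a random walk with negative drift. The argument applies to every supercritical offspring distribution, with or without leaves. We also give short proofs of the almost sure convergence, of the value of $c$ for geometric trees and of the bound on $c$ for regular trees.
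\end{abstract}

\noindent{\bf MSC 2010 Classification:} 60C05, 60G50, 60K35.\\
\noindent{\bf Keywords:} Hammersley's process; Heap sorting; Patience sorting; Random walks.

\section{Introduction}

How many increasing subsequences are needed to partition a uniform random permutation of size $n$? This is one form of Ulam's problem. The patience sorting algorithm finds an optimal partition, and by the work of Hammersley \cite{H}, Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}, it has about $2\sqrt n$ parts.

Byers, Heeringa, Mitzenmacher and Zervas \cite{BHMZ} replaced increasing subsequences by \emph{heaps}, that is, by rooted trees in which every vertex arrives later than its parent and carries a larger label. Istrate and Bonchi\c{s} \cite{IB} extended patience sorting to $k$-ary heaps and conjectured that, for $k\ge2$, the number of heaps is only logarithmic. The conjecture on the order of growth was proved by Basdevant, Gerin, Gou\'er\'e and Singh \cite{BGGS}, in the following more general model.

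Let $\mu$ be a probability measure on $\{0,1,2,\ldots\}$ with mean $m\le\infty$. Consider i.i.d. \emph{items} $(U_i,\nu_i)_{i\ge1}$, where the \emph{label} $U_i$ is uniform on $(0,1)$ and $\nu_i$ is independent of $U_i$ with law $\mu$.

\begin{algo}
The items are treated in order of arrival. An item $j$ is \emph{alive} as long as it has fewer than $\nu_j$ children. When item $i$ arrives, it becomes a child of the living item with the largest label below $U_i$. If no living item has a label below $U_i$, it becomes the \emph{root} of a new heap.
\end{algo}

Write $\dr(n)$ for the number of roots among the first $n$ items. Our main purpose is to give a simple proof of the following result.

\begin{theo}\label{th:main}
If $m>1$, there is a constant $c_\mu\in(1,\infty)$ such that
$$\E[\dr(n)]\sim c_\mu\log n .$$
\end{theo}

Theorem 1.1 of \cite{BGGS} is the case where $\mu(0)=0$ and $\mu\neq\delta_1$. For supercritical laws with $\mu(0)>0$, logarithmic growth is predicted in Section 5 of that paper. Including them costs nothing here.

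The existence of $c_\mu$ in $(1,\infty]$ comes from a monotonicity property observed in \cite{BGGS}, and the difficulty is to show that $c_\mu$ is finite. In \cite{BGGS} this is done by solving the model for geometric $\mu$, using stationary particle systems with sources and sinks and a generator computation. Other laws are then compared with the geometric one by means of second class particles. The later note \cite{BS} takes the finiteness of $c_\mu$ from \cite{BGGS}.

We avoid analysing the algorithm at this step. Since it is optimal, it is enough to exhibit \emph{some} way of building $O(\log n)$ heaps. Fix $1<q<m$ and ask every label in $(q^{-i-1},q^{-i}]$ to choose its parent in the next band down. That band receives $q$ times fewer items, but each of them can take $m>q$ children on average. Supply exceeds demand, so each band produces $O(1)$ roots, and only $O(\log n)$ bands matter. Using a block of small labels to provide parents for a block of larger ones is an idea already present in \cite[Section 4]{BHMZ}, where it serves to find long heapable subsequences.

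The remaining results of \cite{BGGS,BS} on the number of heaps also admit short proofs.

\begin{theo}\label{th:as}
If $m>1$, then $\dr(n)/\log n\to c_\mu$ almost surely and in $L^1$.
\end{theo}

\begin{theo}\label{th:geom}
If $\mu(j)=\alpha(1-\alpha)^{j-1}$ for $j\ge1$, where $0<\alpha<1$, then $c_\mu=1/(1-\alpha)$.
\end{theo}

\begin{theo}\label{th:reg}
If $\mu=\delta_k$ with $k\ge2$, then $1<c_\mu\le k/(k-1)$.
\end{theo}

For $\mu(0)=0$, Theorem \ref{th:as} is the main result of \cite{BS}. Theorems \ref{th:as} and \ref{th:geom} together contain Theorem 1.2 of \cite{BGGS}, and Theorem \ref{th:reg} is Theorem 1.3 there. No result of these two papers is assumed below.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:main} is the complete proof of Theorem \ref{th:main}. It uses only the law of large numbers and the Markov property of a random walk.
\item Section \ref{sec:as} deduces Theorem \ref{th:as} from Kingman's ergodic theorem.
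\item Section \ref{sec:const} proves Theorem \ref{th:geom} by running the algorithm on a circle, and Theorem \ref{th:reg} by convexity.
\end{itemize}

\section{Logarithmic growth}\label{sec:main}

\subsection{Two properties of the algorithm}

This subsection is deterministic and concerns any finite sequence of items with distinct labels. Following \cite{BHMZ}, we say that item $j$ brings $\nu_j$ \emph{slots}, located at $U_j$. Slots are ordered by location, ties being broken once and for all. In an \emph{arrangement}, each item $i$ either is a root or occupies a slot of an item $j<i$ with $U_j<U_i$, and no slot is occupied twice. The algorithm produces the arrangement in which each item takes the highest free slot below its label, whenever there is one.

Both lemmas are known. For the first, see \cite{BHMZ,IB}. The second is explained in \cite[Section 2.3.1]{BGGS} with a second class particle.

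\begin{lem}[\textbf{Optimality}]\label{lem:opt}
No arrangement has fewer roots than the one produced by the algorithm.
\end{lem}

\begin{proof}
Take another arrangement and let $i$ be the first item on which it differs from the algorithm. The same slots are free in both when $i$ arrives. Hence the algorithm gives $i$ a slot $s$, while in the other arrangement $i$ is a root or occupies a lower slot $s'$. Move $i$ to $s$. If $s$ was occupied by a later item, give that item the former place of $i$: it becomes a root, or it takes $s'$, which is allowed because $s'$ is lower than $s$ and was created before $i$. The number of roots has not increased, and the arrangement now agrees with the algorithm up to item $i$. Repeat.
\end{proof}

\begin{lem}[\textbf{Monotonicity}]\label{lem:mono}
Delete all items with label larger than $x$. If the algorithm makes an item a root in the shortened sequence, it also does so in the full sequence.
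\end{lem}

\begin{proof}
Let $F$ and $F'$ be the sets of free slots located in $(0,x]$, for the full and the shortened sequence respectively. It suffices to check that $F\subset F'$ at all times. An item with label larger than $x$ can only shrink $F$. Any other item adds the same slots to both sets. If the slot it removes from $F'$ belongs to $F$, then this is also the highest slot of $F$ below its label, so it is removed from $F$ too.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
If $m>1$, then $\E[\dr(n)]=O(\log n)$.
\end{prop}

\begin{proof}
Fix $q\in(1,m)$ and set $J_i\defeq(q^{-i-1},q^{-i}]$ for $i\ge0$. Consider the following arrangement: an item with label in $J_i$ takes a free slot located in $J_{i+1}$ if there is one, and is a root otherwise.

Fix $i$ and look only at the items with label in $J_i\cup J_{i+1}$, in order of arrival. Let $(S_k)_{k\ge0}$ start from $0$, go up by $1$ at each item in $J_i$, and go down by $\nu$ at each item $(U,\nu)$ in $J_{i+1}$. As $J_i$ is $q$ times longer than $J_{i+1}$, this is a random walk whose law does not depend on $i$, with mean step
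$$\frac{q}{q+1}-\frac{m}{q+1}\in[-\infty,0).$$
Let $M_k$ be the number of roots in $J_i$ after $k$ steps. The number of free slots in $J_{i+1}$ is then $M_k-S_k\ge0$, and a new root appears in $J_i$ exactly when this number is zero and the walk goes up. Hence, as in a single server queue, $M_k=\max_{j\le k}S_j$. The total number of roots ever created in $J_i$ is therefore $M\defeq\sup_kS_k$.

By the law of large numbers, $M<\infty$ a.s. The walk goes up by unit steps, so the strong Markov property gives $\P\{M\ge j\}=\rho^j$ with $\rho\defeq\P\{M\ge1\}$. Thus $\rho<1$ and $\E[M]<\infty$.

The first $\lceil\log_qn\rceil$ bands cover $(1/n,1]$, and on average one of the first $n$ labels lies in $(0,1/n]$. By Lemma \ref{lem:opt},
\[
\E[\dr(n)]\le 1+\lceil\log_qn\rceil\,\E[M].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $p_n$ be the probability that the algorithm makes item $n$ a root, so that
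$$r_n\defeq\E[\dr(n)]=p_1+\cdots+p_n,\qquad r_0\defeq0.$$
For $j\le n$, condition on $U_j$ being the largest of $U_1,\ldots,U_{n+1}$, an event of probability $1/(n+1)$. The other $n$ labels are in uniform relative order. So, with conditional probability $p_n$, item $n+1$ is a root once item $j$ is deleted, and it is then a root of the full sequence by Lemma \ref{lem:mono}. Summing over $j$ gives $(n+1)p_{n+1}\ge np_n$. Consequently, for some $c_\mu\le\infty$,
\begin{equation}\label{eq:pn}
np_n\uparrow c_\mu\qquad\hbox{and hence}\qquad \frac{r_n}{\log n}\to c_\mu .
\end{equation}
Proposition \ref{prop:upper} shows that $c_\mu<\infty$.

Finally, choose $k$ with $\mu(k)>0$ and take $n=k+2$. Item $n$ is a root when $U_n$ is the smallest label so far, which has probability $1/n$. It is also a root on the disjoint event of positive probability
$$\{\nu_1=k,\quad U_1<U_n<U_{n-1}<\cdots<U_2\},$$
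since items $2,\ldots,k+1$ then fill the slots of item $1$. Therefore $c_\mu\ge np_n>1$.\qed

\section{Almost sure convergence}\label{sec:as}

We use the Poisson embedding and its invariance under hyperbolic scaling, as in \cite{BGGS,BS}. In place of the infinite volume process of those papers, we use superadditivity along the scaling. Kingman's theorem \cite{K} reads as follows. Let $\theta$ be an ergodic measure preserving map of a probability space, and let $(Y_n)_{n\ge1}$ be integrable random variables with $Y_{n+k}\ge Y_n+Y_k\circ\theta^n$ and $\sup_n\E[Y_n]/n<\infty$. Then $Y_n/n$ converges a.s. to the constant $\lim_n\E[Y_n]/n$.

\begin{proof}[Proof of Theorem \ref{th:as}]
Take a Poisson process of atoms $(u,t,\nu)$ on $(0,\infty)^2\times\{0,1,\ldots\}$ with intensity $du\otimes dt\otimes\mu$. Regard an atom as an item $(u,\nu)$ arriving at time $t$, and let $N(x,t)$ be the number of roots obtained by running the algorithm on the atoms in $(0,x]\times(0,t]$. The atoms with $u\le 1$ provide the sequence $(U_i,\nu_i)$, so $N(1,t)=\dr(K(t))$, where $K$ is a rate one Poisson process independent of $\dr$.

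By \eqref{eq:pn}, $r_n\le c_\mu(1+\log(1+n))$, so Jensen's inequality gives $\E[r_{K(t)}]\le c_\mu(1+\log(1+t))$. Moreover $r_{K(t)}/\log t\to c_\mu$ a.s. With Fatou's lemma, we get
\begin{equation}\label{eq:cont}
\frac{\E[N(1,t)]}{\log t}=\frac{\E[r_{K(t)}]}{\log t}\longrightarrow c_\mu .
\end{equation}

Let $\theta$ move each atom $(u,t,\nu)$ to $(eu,t/e,\nu)$. This preserves the law of the Poisson process. It is mixing, hence ergodic, because the iterates of a compact subset of $(0,\infty)^2$ eventually avoid any other compact subset. Set $Y_n\defeq N(1,e^n)-N(1,1)$, the number of roots arriving during $(1,e^n]$. The algorithm depends on labels and times only through their order, so
\begin{align*}
Y_k\circ\theta^n&=N(e^{-n},e^{n+k})-N(e^{-n},e^n)\\
&\le N(1,e^{n+k})-N(1,e^n)=Y_{n+k}-Y_n ,
\end{align*}
where the inequality is Lemma \ref{lem:mono}. Kingman's theorem and \eqref{eq:cont} give $Y_n/n\to c_\mu$ a.s. Since $N(1,\cdot)$ is non-decreasing, $N(1,t)/\log t\to c_\mu$ a.s. The $n$-th jump time of $K$ is a.s. equivalent to $n$, so $\dr(n)/\log n\to c_\mu$ a.s. In both limits the variables are non-negative and their expectations converge to $c_\mu$. By Scheff\'e's lemma, both limits also hold in $L^1$.
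\end{proof}

\section{Geometric trees and regular trees}\label{sec:const}

\subsection{Proof of Theorem \ref{th:geom}}

Set $\beta\defeq1-\alpha$. We start from the red/blue description of \cite[Section 3]{BGGS}. By lack of memory, a living item that receives a child dies with probability $\alpha$, independently of the past. We may therefore colour the items independently, red with probability $\alpha$ and blue otherwise, and build the set $A_n$ of living labels as follows, starting from $A_0=\emptyset$. If item $n$ is red, remove the largest point of $A_{n-1}$ below $U_n$, if any. Then, whatever the colour, add $U_n$. Item $n$ is a root when $A_{n-1}$ has no point below $U_n$, so
$$p_{n+1}=\E[\min A_n]\qquad(n\ge1).$$

Now close the interval into a circle. Set $B_1\defeq\{U_1\}$ and define $B_n$ by the same rule, except that a red item with no point of $B_{n-1}$ below it removes $\max B_{n-1}$. Thus a red item always removes its cyclic predecessor, and $|B_n|-1$ is the number of blue items among $2,\ldots,n$. Point (ii) below rests on the classical invariance of the uniform law for Hammersley's process on a circle, see \cite{AD}.

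\begin{lem}\label{lem:circle}
For every $n\ge1$,
\begin{itemize}
\item[\textup{(i)}] $B_n\subset A_n$;
\item[\textup{(ii)}] given the colours, $B_n$ is distributed as a set of $|B_n|$ i.i.d. uniform points.
\end{itemize}
\end{lem}

\begin{proof}
Both statements follow by induction. If the point removed from $A_{n-1}$ belongs to $B_{n-1}$, it is the largest point of $B_{n-1}$ below $U_n$ and is removed there too. This proves (i). Given the colours, $B_{n-1}\cup\{U_n\}$ is a set of i.i.d. uniform points, of which $U_n$ is a uniformly chosen element. The cyclic predecessor map is a bijection of this set, so the point removed by a red item is also a uniformly chosen element. Removing it leaves a set of i.i.d. uniform points, which proves (ii).
\end{proof}

\begin{lem}\label{lem:close}
For $n\ge1$ and $0<x<1$,
$$0\le\P\{\min B_n>x\}-\P\{\min A_n>x\}\le \frac{c_\mu\,x}{1-x}.$$
\end{lem}

\begin{proof}
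Since $B_n\subset A_n$, the difference is non-negative and at most
$$\Delta\defeq\E|A_n\cap(0,x]|-\E|B_n\cap(0,x]|.$$
By Lemma \ref{lem:circle} (ii), $\E|B_n\cap(0,x]|=x\,\E|B_n|\ge\beta nx$. Next, $|A_n|$ is the number of blue items plus the number of red roots. The colour of an item is independent of whether it is a root, so $\E|A_n|=\beta n+\alpha r_n$. The set $A_n\cap(x,1)$ is obtained by applying the same rule to the items with label above $x$, whose number $L$ is binomial with parameters $n$ and $1-x$. Hence $\E|A_n\cap(x,1)|=\beta n(1-x)+\alpha\E[r_L]$. Subtracting, and using the bound $p_j\le c_\mu/j$ from \eqref{eq:pn}, we find
$$\Delta\le\E[r_n-r_L]\le c_\mu\,\E\Big[\frac{n-L}{L+1}\Big]\le \frac{c_\mu\,x}{1-x}.$$
The last step holds because $\frac{n-l}{l+1}\P\{L=l\}=\frac{x}{1-x}\P\{L=l+1\}$.
\end{proof}

By Lemma \ref{lem:circle} (ii),
$$\P\{\min B_n>x\}=\E\big[(1-x)^{|B_n|}\big]=(1-x)(1-\beta x)^{n-1}\le e^{-\beta nx}.$$
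Take $x=y/n$. As $c_\mu$ is finite, Lemma \ref{lem:close} shows that $\P\{n\min A_n>y\}$ converges to $e^{-\beta y}$, and it never exceeds this value. By dominated convergence,
$$c_\mu=\lim_{n\to\infty}n\,\E[\min A_n]=\int_0^\infty e^{-\beta y}\,dy=\frac1{1-\alpha},$$
as claimed.\qed

\subsection{Proof of Theorem \ref{th:reg}}

The lower bound is part of Theorem \ref{th:main}. For the upper bound we compare with the geometric law, as in \cite[Section 4]{BGGS}, but we read the comparison off a formula for $\dr(n)$.

An arrangement is a matching between items and slots, the roots being the unmatched items. This point of view is developed in \cite{BBDIT}. The deficiency form of Hall's theorem \cite{O} states that, in a finite bipartite graph, the least number of vertices of one side left unmatched by a matching is the maximum, over subsets $I$ of that side, of $|I|$ minus the number of neighbours of $I$. With Lemma \ref{lem:opt}, it gives
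$$\dr(n)=\max_{I\subset\{1,\ldots,n\}}\Big(|I|-\sum_{j\in\Gamma(I)}\nu_j\Big),$$
where $\Gamma(I)$ is the set of $j$ such that $j<i$ and $U_j<U_i$ for some $i\in I$. For fixed labels, the right-hand side is a convex function of $(\nu_1,\ldots,\nu_n)$. By Jensen's inequality, replacing geometric variables $\nu_j$ of mean $k$ by the constant $k$ cannot increase $\E[\dr(n)]$. Theorem \ref{th:geom} with $\alpha=1/k$ yields $c_{\delta_k}\le k/(k-1)$.\qed

\section{Comments and questions}

\begin{enumerate}
\item We have only counted heaps. The stationary measures and the infinite tree in the half-plane constructed in \cite{BGGS} are separate results, which are neither used nor reproved here.
\item The arrangement by bands gives the right order of growth, but it does not identify $c_\mu$. In particular, it does not decide whether $c_{\delta_2}$ is the golden ratio, as conjectured in \cite{IB} and doubted in \cite{BGGS}.
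\item In the proof of Theorem \ref{th:main}, the assumption $m>1$ serves only to choose $q\in(1,m)$. When $m=1$, the walk has positive drift for every $q>1$. Can bands whose ratio depends on $n$ give the right order of growth in this critical case?
\end{enumerate}

\end{document}
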